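\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ev}[1]{\left\langle #1\right\rangle}

\title{Matching Integral Graphs:\\ A Construction for Every Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, for every $k$, infinitely many $k$-connected graphs whose matching polynomial has only integer zeros, answering a question of Ghorbani. These graphs can be made to contain any given graph as an induced subgraph. The same construction realizes every totally real Galois number field as the splitting field of the matching polynomial of a $k$-connected graph.
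\end{abstract}

\section{Introduction}

\subsection{Overview}

This paper shows that a graph whose matching polynomial has only integer zeros can have any connectivity. All graphs are finite and simple. If $G$ has $p_j$ matchings with $j$ edges, its \emph{matching polynomial} is
\[
\mu(G,\theta)=\sum_{j\ge0}(-1)^j p_j\,\theta^{|V(G)|-2j}.
\]
The zeros are always real~\cite{HL}, and $G$ is called \emph{matching integral} when they are all integers. Ghorbani asked whether $k$-connected matching integral graphs exist for $k\ge4$~\cite[Question~3]{Ghorbani}.

We prove that for every $k\ge1$ there are infinitely many bipartite matching integral graphs of connectivity exactly $k$ (Theorem~\ref{thm:main}). If we do not ask for them to be bipartite, they can also be made to contain any prescribed graph as an induced subgraph (Theorem~\ref{thm:universal}).

The examples have a fixed set of vertices of large degree, which we call \emph{hubs}, together with a large independent set. Such a graph is specified by the edges between the hubs and by the number of other vertices with each possible neighbourhood. We obtain these numbers as quadratic polynomials in a parameter $M$, in such a way that the nonzero zeros of the matching polynomial are $\pm(M+t_i)$ for fixed integers $t_i$. The graphs are very large, and we make no attempt to minimize their order.

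\subsection{Ghorbani's question}
\label{sec:question}

We will use three standard properties of the matching polynomial~\cite{Godsil,HL}.
\begin{itemize}
\item[(M1)] It is multiplicative over disjoint unions, and for every vertex $v$,
\[
\mu(G,\theta)=\theta\,\mu(G-v,\theta)-\sum_{u\sim v}\mu(G-v-u,\theta).
\]
\item[(M2)] The zeros of $\mu(G-v,\theta)$ interlace those of $\mu(G,\theta)$. In particular, the ratio $\mu(G-v,\theta)/\mu(G,\theta)$ has only simple poles.
\item[(M3)] For a forest, it equals the characteristic polynomial of the adjacency matrix.
\end{itemize}
By (M3), a tree is matching integral exactly when it is an integral graph in the sense of Harary and Schwenk~\cite{HS}. Integral trees of every even diameter were constructed by Csikv\'ari~\cite{Csikvari}, and those of every odd diameter by Ghorbani, Mohammadian and Tayfeh-Rezaie~\cite{GMT}.

Graphs with many cycles have proved more restrictive. Akbari, Csikv\'ari, Ghafari, Khalashi Ghezelahmad and Nahvi~\cite{Akbari} showed that only five matching integral graphs have a Hamilton path, that only three are connected and claw-free, and that only one is connected and regular of degree at least~$2$. They asked whether the number of $2$-connected examples is finite. Ghorbani~\cite{Ghorbani} gave an infinite $2$-connected family, reported that he knew of just one $3$-connected example, and raised the question for $k\ge4$.

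Examples for large $k$ must have vertices of degree much greater than $k$. The number of distinct zeros is at least the number of vertices in a longest path, and the zeros have absolute value less than $2\sqrt{\Delta-1}$ when the maximum degree is $\Delta\ge2$; see~\cite[Theorems A and C]{Akbari}. A graph of minimum degree $k\ge2$ has a path on $k+1$ vertices. If it is matching integral, it therefore has a zero of size at least $k/2$, and so $\Delta>k^2/16$.

\subsection{Negative multiplicities}

Each vertex that is not a hub either stays unmatched or removes one hub from the set of those still available. It can thus be represented by an operator on the span of the subsets of hubs. This gives a formula of the kind used for mixed characteristic polynomials by Marcus, Spielman and Srivastava~\cite{MSS}. The operators are invertible, so the formula still makes sense when a neighbourhood occurs a negative number of times.

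We first solve the problem with such signed multiplicities, and then make them positive. This strategy, and the trades we use to carry it out, come from the work of Graver and Jurkat~\cite{GJ} and Wilson~\cite{Wilson} on designs. There the equations are linear, and positivity is restored by adding many copies of every block. Our equations are nonlinear, and adding vertices moves the zeros. The main work of Section~\ref{sec:connected} is to cancel this movement exactly, using corrections small enough to keep the multiplicities positive.

Section~\ref{sec:subgraphs} shows that every graph becomes matching integral when suitable trees are attached, and combines this with the construction of Section~\ref{sec:connected}. Section~\ref{sec:fields} replaces the integers $t_i$ by algebraic integers.

\section{Highly connected matching integral graphs}
\label{sec:connected}

\subsection{Weightings}

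Fix $k\ge1$ and a nonempty matching integral graph $F_0$. For Ghorbani's question it is enough to take $F_0$ to be a single vertex. Let $F$ be the disjoint union of $F_0$ and $3k$ isolated vertices, the latter grouped into $k$ \emph{triples}. A \emph{transversal} is a set consisting of one vertex from each triple.

The vertices of $F$ are the hubs. We write $I=V(F)$ and $a=|I|$, so that $a\ge3k+1$. We also choose a hub $o\in V(F_0)$, and put $I'=I\setminus\{o\}$.

A \emph{weighting} $n$ assigns to each nonempty $S\subseteq I$ an element $n_S$ of some commutative $\Q$-algebra $R$. It is \emph{admissible} if $n_S=0$ whenever $|S|<k$. Its \emph{moments} are
\[
m_B=m_B(n)=\sum_{S\supseteq B}n_S\qquad(\emptyset\ne B\subseteq I),
\]
and we abbreviate $m_{\{i\}}$ to $m_i$. When the $n_S$ are non-negative integers, let $G(n)$ be the graph obtained from $F$ by adding, for each $S$, exactly $n_S$ new vertices with neighbourhood $S$. We call these the \emph{outer} vertices. The moment $m_B$ counts the outer vertices adjacent to every hub in $B$.

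Consider the free $R[x]$-module on the squarefree monomials $\xi^J=\prod_{i\in J}\xi_i$, for $J\subseteq I$. The operator $\partial_i=\partial/\partial\xi_i$ removes the hub $i$ if it is present, and gives zero otherwise. These operators commute, and $\partial_i^2=0$. We write
\[
\partial_S=\sum_{i\in S}\partial_i,\qquad \partial^B=\prod_{i\in B}\partial_i,
\qquad\text{so that}\qquad
\frac{\partial_S^{\,j}}{j!}=\sum_{B\subseteq S,\ |B|=j}\partial^B .
\]
Let $\ev{v}\in R[x]$ be the result of setting every $\xi_i$ equal to $x$, and let $\nabla=d/dx$. If $v$ involves only the variables indexed by $J$, and its coefficients lie in $R$, then the chain rule gives
\begin{equation}\label{eq:chain}
\ev{\partial_Jv}=\nabla\ev{v}.
\end{equation}
For any weighting $n$ we define
\[
W_n=\prod_{ij\in E(F)}(1-x\,\partial_i\partial_j)\prod_S(1-\partial_S)^{n_S},
\qquad
P_n^J=\ev{W_n\,\xi^J},\qquad P_n=P_n^I .
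\]
Here $(1-\partial_S)^{n_S}$ means $\exp(n_S\log(1-\partial_S))$, which is a finite sum since $\partial_S$ is nilpotent.

\begin{lemma}\label{lem:mu}
If the $n_S$ are non-negative integers with sum $N$, then
\[
\mu(G(n),\theta)=\theta^{N-a}P_n(\theta^2).
\]
\end{lemma}
\begin{proof}
Expand $W_n$. A term selects some edges of $F$, and at most one edge at each outer vertex. It vanishes if some hub is used twice, so the remaining terms correspond to the matchings of $G(n)$. A matching with $j$ edges, of which $l$ lie in $F$, leaves $a-j-l$ hubs uncovered. It contributes $(-1)^jx^lx^{a-j-l}$ to $P_n$. Hence $P_n=\sum_j(-1)^jp_jx^{a-j}$, and the claim follows since $G(n)$ has $N+a$ vertices.
\end{proof}

\subsection{Collisions}

Suppose that two nonadjacent hubs $i$ and $j$ each choose an outer neighbour. Of the $m_im_j$ outcomes, exactly $m_{\{i,j\}}$ use the same vertex twice and must be discarded. With more hubs we should expect one such correction for each set of hubs that can collide. The following form of inclusion--exclusion confirms this.

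\begin{lemma}\label{lem:partitions}
For every weighting $n$ and every $J\subseteq I$,
\begin{equation}\label{eq:partitions}
P_n^J=\sum_{\pi}\prod_{B\in\pi}\omega_B ,
\end{equation}
where $\pi$ runs over the set partitions of $J$, and
\[
\omega_B=\begin{cases}
x-m_B&\text{if }|B|=1,\\
-x-m_B&\text{if $B$ is an edge of $F$},\\
-(|B|-1)!\,m_B&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
We have $\log(1-\partial_S)=-\sum_{\emptyset\ne B\subseteq S}(|B|-1)!\,\partial^B$. Since $(\partial^B)^2=0$, it follows that
\begin{equation}\label{eq:exp}
\prod_S(1-\partial_S)^{n_S}
=\exp\Big(-\sum_B(|B|-1)!\,m_B\,\partial^B\Big)
=\prod_B\big(1-(|B|-1)!\,m_B\,\partial^B\big).
\end{equation}
The factors with $|B|=1$ take $\xi^J$ to $\prod_{i\in J}(\xi_i-m_i)$. The remaining factors of $W_n$ multiply to $\prod_{|B|\ge2}(1+\omega_B\partial^B)$. When this product is expanded, only families of disjoint subsets of $J$ contribute, which gives~\eqref{eq:partitions}.
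\end{proof}

In particular $P_n^J$ is monic of degree $|J|$ in $x$, and it depends only on the moments of subsets of $J$. It has integer coefficients when $n$ is integer-valued.

\subsection{Trades}

To change the moments without using small neighbourhoods, we add signed combinations of large ones. Let $\delta_S$ be the weighting which is $1$ on $S$ and $0$ elsewhere. For $1\le|B|\le a-k$ define the \emph{trade}
\[
\tau_B=\sum_{C\subseteq B}(-1)^{|C|}\,\delta_{I\setminus C}.
\]
This is admissible, and its moments are
\begin{equation}\label{eq:trade}
m_A(\tau_B)=\sum_{C\subseteq B\setminus A}(-1)^{|C|}=
\begin{cases}1&\text{if }A\supseteq B,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:prescribe}
The moments $m_A$ with $|A|\le a-k$ of an admissible integer weighting can be prescribed to be arbitrary integers.
\end{lemma}
\begin{proof}
By~\eqref{eq:trade}, the weighting $\sum_B\lambda_B\tau_B$ has $m_A=\sum_{B\subseteq A}\lambda_B$. Solve for the integers $\lambda_A$ by induction on $|A|$.
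\end{proof}

The hub $o$ is used at most once in any matching, so trades which change only its neighbourhood should affect $P_n$ linearly. To describe their effect, let
\[
\J=\{J\subseteq I':|J|\ge k\},
\]
and for $J\in\J$ put
\begin{equation}\label{eq:Q}
Q_n^J=\sum_{C\subseteq J}(a-|J|+|C|-1)!\;P_n^{J\setminus C}.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $n'=n+\sum_{J\in\J}\lambda_J\tau_{I\setminus J}$, with $\lambda_J\in R$. Then $m_B(n')=m_B(n)$ for all $B\subseteq I'$, and
\[
P_{n'}=P_n-\sum_{J\in\J}\lambda_JQ_n^J .
\]
Moreover, if $J$ is a transversal then
\begin{equation}\label{eq:Qtrans}
Q_n^J=(a-k-1)!\,(1-\nabla)^{-(a-k)}P_n^J .
\end{equation}
\end{lemma}
\begin{proof}
The trade $\tau_{I\setminus J}$ changes only the moments of the sets $A=(I\setminus J)\cup C$ with $C\subseteq J$, all of which contain $o$. Sorting the partitions in~\eqref{eq:partitions} by the block containing $o$, we have
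\[
P_n=\sum_{A\ni o}\omega_A\,P_n^{I\setminus A}.
\]
The factors $P_n^{I\setminus A}$ are unchanged. Adding $\lambda_J\tau_{I\setminus J}$ decreases $\omega_A$ by $(|A|-1)!\,\lambda_J$ for each $A\supseteq I\setminus J$. This proves the formula for $P_{n'}$.

A transversal $J$ contains no edge of $F$, so $W_n\xi^J$ has coefficients in $R$. Since $P_n^{J\setminus C}=\ev{\partial^CW_n\xi^J}$, equation~\eqref{eq:chain} gives $\sum_{|C|=l}P_n^{J\setminus C}=\nabla^lP_n^J/l!$. Now~\eqref{eq:Qtrans} is the binomial series.
\end{proof}

\subsection{A signed solution}

Put $e_i=1$ for one hub $i$ in each triple, and $e_i=0$ for all other hubs. The weighting $n^\circ=\sum_ie_i\delta_{\{i\}}$ has moments $m_i=e_i$, and $m_B=0$ for $|B|\ge2$. The graph $G(n^\circ)$ consists of $F_0$ together with isolated vertices and isolated edges, so it is matching integral. By Lemma~\ref{lem:mu} there are integers $s_i$ such that
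\begin{equation}\label{eq:seed}
P^\circ:=P_{n^\circ}=\prod_{i\in I}(x-s_i^2).
\end{equation}
For $k\ge2$ the weighting $n^\circ$ is not admissible. We now obtain $P^\circ$, and a whole congruence class around it, from admissible weightings. A subscript $\le j$ on a polynomial ring will denote the polynomials of total degree at most $j$.

\begin{lemma}\label{lem:signed}
There is an integer $L\ge1$ with the following property. If $g\in\Z[x]$ is monic of degree $a$ and $g\equiv P^\circ\pmod L$, then $g=P_\nu$ for some admissible integer weighting $\nu$ such that
\begin{equation}\label{eq:numoments}
m_B(\nu)=m_B(n^\circ)\qquad\text{whenever $B$ is contained in a transversal.}
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prescribe}, choose an admissible integer weighting $n$ with $m_B(n)=m_B(n^\circ)$ for all $|B|\le a-k$. Let $\Gamma\subseteq\Z[x]_{\le a-1}$ be the additive group generated by the $Q_n^J$ with $J\in\J$.

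Since $k\le a-k$, for a transversal $J$ we have $P_n^J=\prod_{i\in J}(x-e_i)$. Each triple offers both of the factors $x$ and $x-1$, which generate the group $\Z[x]_{\le1}$. These products therefore generate $\Z[x]_{\le k}$. As $1-\nabla$ is an automorphism of that group, \eqref{eq:Qtrans} shows that
\begin{equation}\label{eq:lowlattice}
(a-k-1)!\;\Z[x]_{\le k}\subseteq\Gamma .
\end{equation}
Each $Q_n^J$ has degree exactly $|J|$, so $\Gamma$ also contains a polynomial of every degree from $k$ to $a-1$. It therefore has finite index in $\Z[x]_{\le a-1}$. Let $L$ be this index.

By~\eqref{eq:partitions}, the difference $P_n-P^\circ$ is the sum of the terms of $P_n$ having a block $B$ with $|B|>a-k$. Such a block is not an edge, since $a-k\ge3$, so $\omega_B$ is an integer divisible by $(a-k)!$. The other blocks cover fewer than $k$ hubs, so the product of their weights has degree less than $k$. Hence $P_n-P^\circ\in\Gamma$ by~\eqref{eq:lowlattice}.

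For $g$ as in the statement we also have $P^\circ-g\in L\,\Z[x]_{\le a-1}\subseteq\Gamma$. Thus $P_n-g=\sum_J\lambda_JQ_n^J$ with integers $\lambda_J$. By Lemma~\ref{lem:linear}, the weighting $\nu=n+\sum_J\lambda_J\tau_{I\setminus J}$ has the required properties.
\end{proof}

We fix this value of $L$ from now on.

\subsection{Leading terms}

To make the multiplicities positive we will add $M^2$ times a uniform weighting. Let $u$ be the admissible weighting that takes the same positive rational value on every set of size at least $k$, normalized so that $m_i(u)=1$. Its moment $m_B(u)$ depends only on $j=|B|$, and we call it $u_j$. Put
\[
w_{ij}=\begin{cases}u_2+1&\text{if }ij\in E(F),\\u_2&\text{otherwise.}\end{cases}
\]

Suppose that $m_i$ is about $M^2+c_iM$, and that $x=M^2+yM$. In~\eqref{eq:partitions}, a singleton then has weight about $(y-c_i)M$, and a pair has weight about $-w_{ij}M^2$. A larger block $B$ has weight $O(M^2)$, which is small compared with $M^{|B|}$. The leading behaviour of $P_n^J$ should therefore be described by
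\begin{equation}\label{eq:h}
h_J(y;c,w)=\sum_{\pi}\ \prod_{\{i\}\in\pi}(y-c_i)\prod_{\{i,j\}\in\pi}(-w_{ij}),
\end{equation}
where $\pi$ runs over the partitions of $J$ into singletons and pairs. We write $h_J(y;c)$ when $w$ has the value fixed above. A zero at $x=(M+t_i)^2$ corresponds to $y=2t_i$ in the limit.

\begin{definition}\label{def:separated}
A vector $t\in\R^I$ is \emph{separated} if there is $c^*\in\R^I$ such that
\begin{itemize}
\item[(a)] $h_I(y;c^*)=\prod_{i\in I}(y-2t_i)$;
\item[(b)] for each $0\le j\le a-2$, the polynomials $h_J(y;c^*)$ with $J\subseteq I'$ and $|J|=j$ span $\R[y]_{\le j}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:separated}
Let $s,\beta\in\R^I$, with the $\beta_i$ distinct. Then $s+\Lambda\beta$ is separated for all sufficiently large $\Lambda$.
\end{lemma}
\begin{proof}
Consider the equation between monic polynomials of degree $a$
\[
h_I(y;c,\varepsilon^2w)=\prod_{i\in I}(y-2\beta_i-2\varepsilon s_i).
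\]
It consists of $a$ polynomial equations in $c$ and $\varepsilon$, and it holds at $\varepsilon=0$, $c=2\beta$. At that point the derivatives of the left side with respect to the $c_i$ are the polynomials $-\prod_{l\ne i}(y-2\beta_l)$. These form a basis of $\R[y]_{\le a-1}$, by Lagrange interpolation. The implicit function theorem gives a continuous solution $c(\varepsilon)$ for small $\varepsilon$, with $c(0)=2\beta$.

For $j\le a-2$, choose $j+1$ hubs in $I'$, and let $J$ run over the $j$-element subsets of these. At $\varepsilon=0$ the polynomials $h_J(y;c(\varepsilon),\varepsilon^2w)$ are the products $\prod_{i\in J}(y-2\beta_i)$, which again form a Lagrange basis of $\R[y]_{\le j}$. They remain a basis for small $\varepsilon$.

Finally, $h_J(\Lambda y;\Lambda c,w)=\Lambda^{|J|}h_J(y;c,\Lambda^{-2}w)$. So $c^*=\Lambda\,c(1/\Lambda)$ satisfies (a) and (b) for $t=s+\Lambda\beta$.
\end{proof}

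\subsection{Main theorem}

We now combine the signed solution with the leading terms. The result is a weighting with values in $\Q[M]$, whose three coefficients have the roles shown in Table~\ref{table:roles}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|}
\hline
\textbf{Coefficient of} & \textbf{Values} & \textbf{Role}\\
\hline
$1$ & integers & gives the required polynomial at $M=0$\\
$M$ & rationals & places the zeros and cancels lower-order errors\\
$M^2$ & positive rationals & makes the multiplicities positive\\
\hline
\end{tabular}
\caption{The three parts of a multiplicity $n_S$ with $|S|\ge k$.}
\label{table:roles}
\end{table}

\begin{proposition}\label{prop:lift}
Let $t\in\R^I$ be separated, and suppose that
\[
\prod_{i\in I}(x-t_i)\in\Z[x],\qquad \prod_{i\in I}(x-t_i^2)\equiv P^\circ\pmod L .
\]
Then there is an admissible weighting $n'$ with values in $\Q[M]$ such that
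\[
P_{n'}=\prod_{i\in I}\big(x-(M+t_i)^2\big),
\]
and such that for $|S|\ge k$ the polynomial $n'_S$ is quadratic, with positive leading coefficient and integer constant term.
\end{proposition}
\begin{proof}
Put $z=x-M^2$. We work in $\Q[z,M]$, where $\nabla=\partial/\partial z$, and in this proof degree means total degree in $z$ and $M$. The target polynomial is
\[
f=\prod_{i\in I}(z-2t_iM-t_i^2).
\]
It has degree $a$, and it has integer coefficients because it is symmetric in the $t_i$.

\medskip\noindent\emph{The starting point.}
Let $\nu$ be given by Lemma~\ref{lem:signed} for $g=\prod_i(x-t_i^2)$. By Lemma~\ref{lem:prescribe}, choose admissible integer weightings $\sigma_i$ with $m_i(\sigma_i)=1$, and with $m_B(\sigma_i)=0$ for every other $B$ of size at most $a-k$. For a vector $c\in\Q^I$, to be chosen below, put
\[
n=M^2u+M\sum_{i\in I}c_i\sigma_i+\nu .
\]
At $M=0$ we have $n=\nu$ and $z=x$. Hence $P_n-f$ is divisible by $M$.

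In~\eqref{eq:partitions} we now have $\omega_{\{i\}}=z-c_iM-m_i(\nu)$. Every other $\omega_B$ has degree at most $2$, and the degree $2$ part of $\omega_{\{i,j\}}$ is $-w_{ij}M^2$. It follows that $P_n^J$ has degree $|J|$, with top homogeneous part
\[
H_J=M^{|J|}\,h_J(z/M;c).
\]
By~\eqref{eq:Q}, the polynomial $Q_n^J$ has degree $|J|$ and top part $(a-|J|-1)!\,H_J$.

\medskip\noindent\emph{The choice of $c$.}
Let $c^*$ be as in Definition~\ref{def:separated}. Condition (b) continues to hold for all $c$ near $c^*$. For such $c$, the $a-1$ polynomials $h_{I'\setminus\{i\}}$ with $i\in I'$, together with the monic polynomial $h_{I'}$, form a basis of $\R[y]_{\le a-1}$. There are thus unique numbers $\kappa$ and $\lambda_i$ with
\begin{equation}\label{eq:top}
h_I(y;c)-\prod_{i\in I}(y-2t_i)=\kappa\,h_{I'}(y;c)+\sum_{i\in I'}\lambda_i\,h_{I'\setminus\{i\}}(y;c).
\end{equation}
By Cramer's rule these numbers depend continuously on $c$, and are rational when $c$ is rational. They vanish at $c^*$ by condition (a). So on a small enough neighbourhood of $c^*$ the weighting
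\begin{equation}\label{eq:leading}
u+\sum_{i\in I'}\lambda_i\,\tau_{\{o,i\}}
\end{equation}
is positive on every set of size at least $k$.

For each triple, the determinant of its three vectors $(1,c_i,e_i)$ is a nonzero linear form in $c$, because the three $e_i$ are not all equal. Fix a rational $c$ in the above neighbourhood at which none of these $k$ forms vanishes. Then, for each triple, the three polynomials $z-c_iM-e_i$ span $\Q[z,M]_{\le1}$.

\medskip\noindent\emph{The available corrections.}
We claim that the $Q_n^J$ with $J\in\J$ and $|J|\le a-2$ span $\Q[z,M]_{\le a-2}$ over $\Q$.

First let $J$ be a transversal. By~\eqref{eq:numoments} and the choice of the $\sigma_i$, for $i\in J$ we have $m_i(n)=M^2+c_iM+e_i$, and for $B\subseteq J$ with $|B|\ge2$ we have $m_B(n)=u_{|B|}M^2$. Equations~\eqref{eq:exp}, \eqref{eq:chain} and~\eqref{eq:Qtrans} give
\[
Q_n^J=(a-k-1)!\,(1-\nabla)^{-(a-k)}\exp\Big(-M^2\sum_{j=2}^k\frac{u_j}{j}\nabla^j\Big)\prod_{i\in J}(z-c_iM-e_i).
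\]
As $J$ runs over the transversals, the products on the right span $\Q[z,M]_{\le k}$, by our choice of $c$. The operator applied to them is the same for every $J$. Both $\nabla$ and the operators $M^2\nabla^j$ with $j\ge2$ preserve $\Q[z,M]_{\le k}$ and lower the exponent of $z$, so this operator is invertible on that space. Hence these $Q_n^J$ span $\Q[z,M]_{\le k}$.

For $k<j\le a-2$, condition (b) says that the top parts of the $Q_n^J$ with $|J|=j$ span all homogeneous polynomials of degree $j$. They do so over $\Q$, since their coefficients are rational. The claim follows by induction on $j$.

\medskip\noindent\emph{Cancelling the error.}
Consider
\[
E=P_n-f-\kappa M\,Q_n^{I'}-M^2\sum_{i\in I'}\lambda_i\,Q_n^{I'\setminus\{i\}} .
\]
Its degree $a$ part vanishes by~\eqref{eq:top}, and it is divisible by $M$. So $E/M$ lies in $\Q[z,M]_{\le a-2}$, and the claim gives $E=M\sum_{J\in\J}\rho_JQ_n^J$ with $\rho_J\in\Q$. Put
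\[
n'=n+\kappa M\,\tau_{\{o\}}+M^2\sum_{i\in I'}\lambda_i\,\tau_{\{o,i\}}+M\sum_{J\in\J}\rho_J\,\tau_{I\setminus J}.
\]
This weighting is admissible, and $P_{n'}=f$ by Lemma~\ref{lem:linear}. Its constant term is the integer weighting $\nu$, and its coefficient of $M^2$ is the weighting~\eqref{eq:leading}.
\end{proof}

\begin{corollary}\label{cor:graphs}
Under the hypotheses of Proposition~\ref{prop:lift}, for infinitely many positive integers $M$ there is a graph of connectivity exactly $k$ which contains $F_0$ as an induced subgraph, and whose matching polynomial has the set of zeros
\[
\{0\}\cup\{\pm(M+t_i):i\in I\}.
\]
The graph is bipartite if $F_0$ has no edges.
\end{corollary}
\begin{proof}
Let $M$ be a large multiple of all the denominators occurring in $n'$. Then $n'_S$ is an integer greater than $a$ for every $|S|\ge k$, and Lemma~\ref{lem:mu} gives the zeros for $G(n')$. This graph contains $F_0$ as an induced subgraph. If $F_0$ has no edges, the hubs and the outer vertices form a bipartition.

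Delete fewer than $k$ vertices. Some outer vertex with neighbourhood $I$ survives, and it is adjacent to all surviving hubs. Every surviving outer vertex had at least $k$ neighbours, so it is still adjacent to a hub. Thus $G(n')$ is $k$-connected. It has vertices of degree $k$, so its connectivity is exactly $k$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge1$ there are infinitely many bipartite matching integral graphs of connectivity $k$. Moreover, every matching integral graph is an induced subgraph of infinitely many matching integral graphs of connectivity $k$.
\end{theorem}
\begin{proof}
Take $F_0$ to be a single vertex for the first statement, and the given graph for the second. Let the $s_i$ be as in~\eqref{eq:seed}, and choose distinct integers $\beta_i$. If $\Lambda$ is a large multiple of $L$, then $t=s+\Lambda\beta$ is separated, by Lemma~\ref{lem:separated}. The $t_i$ are integers with $t_i\equiv s_i\pmod L$, so the other hypotheses of Proposition~\ref{prop:lift} hold as well. The graphs of Corollary~\ref{cor:graphs} are then matching integral. Their largest zeros tend to infinity with $M$, so infinitely many of them are distinct.
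\end{proof}

\section{Prescribed induced subgraphs}
\label{sec:subgraphs}

\subsection{Introduction}

Theorem~\ref{thm:main} raises the connectivity of a graph which is already matching integral. To apply it to an arbitrary graph $H$, we must first embed $H$ in some matching integral graph. We will add the vertices of $H$ one at a time, and attach trees to each new vertex so that the zeros return to the integers.

The trees we use are Csikv\'ari's~\cite{Csikvari}, rooted at a leaf. We describe them by the reflection construction for differential posets~\cite{Stanley,StanleyVar}, since the commutation relation then gives the one residue we need. Sums of rational functions associated to rooted trees were also used by Salez~\cite{Salez} to prescribe an eigenvalue of a tree.

\subsection{Rooted graphs}

Let $X=\{x_0<x_1<\dots<x_m\}$ be a set of integers with $x_0=0$. We call $G$ an \emph{$X$-graph} if the square of every zero of $\mu(G,\theta)$ lies in $X$. Let $\cL_X$ be the additive group of rational functions
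\[
\frac{p(x)}{(x-x_0)\cdots(x-x_m)},\qquad p\in\Z[x]_{\le m}.
\]
For a vertex $v$ of $G$, the ratio
\[
\gamma_{G,v}=\frac{\mu(G-v,\theta)}{\theta\,\mu(G,\theta)}
\]
is even in $\theta$, and we regard it as a function of $x=\theta^2$.

If $G$ is an $X$-graph then $\gamma_{G,v}\in\cL_X$. Indeed, by (M2) its poles in $x$ are simple and lie in $X$, and it vanishes at infinity. Its expansion in powers of $1/x$ has integer coefficients because $\mu(G,\theta)$ is monic, and so its numerator $p$ has integer coefficients too.

\begin{example}\label{ex:stars}
The star $K_{1,x_i}$ is an $X$-graph. Rooted at its centre, it has $\gamma=1/(x-x_i)$. For $i=0$ this star is a single vertex.
\end{example}

\subsection{Up and down operators}

Stars produce only integer residues. To reach the rest of $\cL_X$ we need trees in which a residue is as small as possible.

\begin{lemma}\label{lem:trees}
For each $0\le j\le m$ there is a rooted tree which is an $\{x_0,\dots,x_j\}$-graph, and whose function $\gamma_j$ has residue $1/\prod_{i<j}(x_j-x_i)$ at $x_j$.
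\end{lemma}
\begin{proof}
Put $r_i=x_{j-i}-x_{j-i-1}$ for $0\le i<j$. We define sets $V_i$, and trees $T_i$ with colour classes $V_{i-1}$ and $V_i$. Let $V_{-1}$ be empty and let $V_0$ be a point. Obtain $T_{i+1}$ from a copy of $T_i$ by attaching $r_i$ leaves to each vertex of $V_i$. Its colour classes are $V_i$ and
\[
V_{i+1}=V_{i-1}\sqcup\big(V_i\times\{1,\dots,r_i\}\big).
\]
Let $U\colon\R^{V_i}\to\R^{V_{i+1}}$ be the biadjacency matrix of $T_{i+1}$, and let $D$ be its transpose. A step up from $V_i$ followed by a step down either passes through the copy of $V_{i-1}$, or visits one of the $r_i$ new leaves and returns to its start. Hence
\[
DU=UD+r_i\qquad\text{on }\R^{V_i}.
\]

On $\R^{V_j}$, repeated use of this relation gives $D^l\,UD=(UD+x_l)D^l$ for $0\le l\le j$, since $r_{j-1}+\dots+r_{j-l}=x_l$. Thus $U^lD^l(UD-x_l)=U^{l+1}D^{l+1}$, and so
\[
U^lD^l=\prod_{i<l}(UD-x_i)\qquad(0\le l\le j+1).
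\]
As $D^{j+1}=0$, the eigenvalues of the symmetric matrix $UD$ lie in $\{x_0,\dots,x_j\}$. The orthogonal projection onto its $x_j$-eigenspace is $U^jD^j/\prod_{i<j}(x_j-x_i)$.

The square of the adjacency matrix of $T_j$ has diagonal blocks $UD$ and $DU$, which have the same nonzero eigenvalues. By (M3), $T_j$ is an $\{x_0,\dots,x_j\}$-graph. By (M3) and Cramer's rule, for $v\in V_j$ the function $\gamma_{T_j,v}$ is the $(v,v)$ entry of $(x-UD)^{-1}$. Choose $v$ by starting at $V_0$ and moving to a new leaf at each step. There is exactly one descending chain from $v$ to $V_0$, so the $(v,v)$ entry of $U^jD^j$ is $1$. This gives the stated residue.
\end{proof}

\begin{lemma}\label{lem:cone}
There is a constant $C_X$ such that every element of $\cL_X$ whose residues at $x_0,\dots,x_m$ are all at least $C_X$ is a sum of functions $\gamma_{T,v}$, where each $T$ is a tree and an $X$-graph.
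\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trees}, we have $\gamma_j=q_j/\prod_{i\le j}(x-x_i)$ with $q_j\in\Z[x]_{\le j}$ and $q_j(x_j)=1$. For any $p\in\Z[x]_{\le j}$, the polynomial $p-p(x_j)q_j$ is divisible by $x-x_j$ in $\Z[x]$. By descending induction on $j$, the $\gamma_j$ generate $\cL_X$.

The stars of Example~\ref{ex:stars} generate the subgroup of functions with integer residues. This has the same rank as $\cL_X$, so the quotient is finite. Every coset therefore contains a combination of the $\gamma_j$ with non-negative integer coefficients. Choose one such combination in each coset, and let $C_X$ be the largest of their residues. An element as in the statement differs from its chosen representative by a function with non-negative integer residues, and that function is a sum of functions of stars.
\end{proof}

\subsection{Adding a vertex}

\begin{proposition}\label{prop:attach}
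Every graph $H$ can be made matching integral by attaching pendant trees to its vertices.
\end{proposition}
\begin{proof}
We start from the empty graph and add the vertices of $H$ in turn. When $d$ vertices remain to be added, we arrange that all zeros of the matching polynomial of the current graph $G$ are multiples of $2^d$. This holds at the start.

Suppose that $d\ge1$. Let $X=\{x_0<\dots<x_m\}$ consist of $0$ and the squares of the zeros of $\mu(G,\theta)$. Let $v$ be the next vertex, and let $A$ be the set of its neighbours in $H$ which have already been added. For $i<m$ put $y_i=(\sqrt{x_i}+2^{d-1})^2$, so that $x_i<y_i<x_{i+1}$. Let $y_m$ be the square of a large multiple of $2^{d-1}$. The function
\[
\psi=1-\prod_{i=0}^m\frac{x-y_i}{x-x_i}
\]
lies in $\cL_X$, and its residue at $x_i$ is
\[
(y_m-x_i)\,\frac{\prod_{l<m}(x_i-y_l)}{\prod_{l\ne i}(x_i-x_l)} .
\]
The fraction is independent of $y_m$. It is positive, since its numerator and denominator each have $m-i$ negative factors. So all the residues tend to $+\infty$ with $y_m$. For large $y_m$, Lemma~\ref{lem:cone} gives rooted trees $(T^{(l)},v_l)$, all of them $X$-graphs, with
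\[
\psi-\sum_{v'\in A}\gamma_{G,v'}=\sum_l\gamma_{T^{(l)},v_l}.
\]

Form $G'$ from the disjoint union of $G$ and these trees by adding $v$, joined to $A$ and to each root $v_l$. By (M1),
\[
\mu(G',\theta)=\theta\,\mu(G'-v,\theta)\big(1-\psi(\theta^2)\big)
=\theta\,\mu(G'-v,\theta)\prod_{i=0}^m\frac{\theta^2-y_i}{\theta^2-x_i}.
\]
Since $G'-v$ is an $X$-graph, all zeros of $\mu(G',\theta)$ are multiples of $2^{d-1}$. This completes the induction.
\end{proof}

Attaching trees leaves $H$ as an induced subgraph, so Proposition~\ref{prop:attach} and Theorem~\ref{thm:main} together give the following.

\begin{theorem}\label{thm:universal}
For every graph $H$ and every $k\ge1$, there are infinitely many matching integral graphs of connectivity $k$ which contain $H$ as an induced subgraph.
\end{theorem}

In particular, for each fixed $k$, matching integral graphs of connectivity $k$ have unbounded clique number.

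\section{Splitting fields of matching polynomials}
\label{sec:fields}

\subsection{Introduction}

A graph is matching integral exactly when the splitting field of its matching polynomial is $\Q$. In general this field is Galois over $\Q$, and it is totally real because all the zeros are real. Salez~\cite{Salez} proved that every totally real algebraic integer is an eigenvalue of a tree. By (M3), every totally real number field is therefore contained in such a splitting field. Our construction controls all the zeros at once, so it allows the field to be prescribed exactly.

\subsection{Algebraic shifts}

Proposition~\ref{prop:lift} requires only that the $t_i$ be the zeros of a monic integer polynomial. We may therefore take some of them to be a full set of conjugates.

\begin{theorem}
Let $K$ be a totally real finite Galois extension of $\Q$, let $H$ be a graph, and let $k\ge1$. There are infinitely many graphs of connectivity $k$ which contain $H$ as an induced subgraph, and whose matching polynomial has splitting field $K$.
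\end{theorem}
\begin{proof}
Write $K=\Q(\alpha)$ for an algebraic integer $\alpha$. Its conjugates $\alpha_1,\dots,\alpha_d$ are real and distinct. By Proposition~\ref{prop:attach}, choose a matching integral graph containing $H$ as an induced subgraph, and add $d$ isolated vertices to obtain $F_0$. Then $x^d$ divides $P^\circ$, so we can find $d$ indices with $s_i=0$ in~\eqref{eq:seed}.

Let $\beta$ take the values $\alpha_1,\dots,\alpha_d$ at these indices, and distinct integer values greater than every $\alpha_j$ at the others. Let $\Lambda$ be a large multiple of $L$, and put $t=s+\Lambda\beta$. This vector is separated by Lemma~\ref{lem:separated}, and $\prod_i(x-t_i)$ has integer coefficients. We also have
\[
\prod_{j=1}^d(x-\Lambda^2\alpha_j^2)\equiv x^d\pmod L,
\]
while $t_i\equiv s_i\pmod L$ at the other indices. Hence $\prod_i(x-t_i^2)\equiv P^\circ\pmod L$, and Corollary~\ref{cor:graphs} applies. The zeros of the resulting matching polynomials are the numbers $\pm(M+\Lambda\alpha_j)$ together with some integers, and these generate $K$.
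\end{proof}

\end{document}
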